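\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}

\title[Absolute retracts with a dimension gap]{The Mean Value Theorem for topological dimension fails in absolute retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{54C55; 54F45; 55M10; 54B20; 57N20}
\keywords{Absolute retract, covering dimension, infinite-dimensional compactum, hyperspace, absorbing system.}

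\begin{abstract}
For every integer $q\ge2$ we construct a compact absolute retract $X$ in which every non-empty open set is infinite-dimensional and contains a $q$-cube, but no compact set has finite dimension greater than $q$. In particular, there is an infinite-dimensional compact absolute retract containing no $3$-dimensional compactum. We also identify the system of hyperspaces $\la 2^X,\dim_{\le n}(X)\ra_{n\in\w}$.
\end{abstract}
\maketitle

\section{Introduction}

To identify a hyperspace defined by a dimension function, one has to know which values the function takes. By the Curtis--Schori Theorem \cite{CS}, the hyperspace $2^X$ of a non-degenerate Peano continuum $X$ is a copy of the Hilbert cube $Q=[-1,1]^\w$. Let $\dim_{\le n}(X)\subset2^X$ consist of the compacta of covering dimension $\le n$, and let $s=(-1,1)^\w$. T.~Dobrowolski and L.~Rubin \cite{DR} identified the system $\la 2^Q,\dim_{\le n}(Q)\ra_{n\in\w}$. R.~Cauty \cite{Ca} proved that $X$ gives the same system as $Q$ exactly when every non-empty open subset of $X$ contains compacta of arbitrarily large finite dimension.

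T.~Banakh and N.~Mazurenko \cite{BM} extended this to general dimension functions. Their criterion again asks for compacta of intermediate dimensions. For Hausdorff dimension they obtain these from a Mean Value Theorem, and they point out that covering dimension obeys such a theorem in finite-dimensional spaces but not in all compacta. Indeed, D.~Henderson \cite{He} found an infinite-dimensional compactum without compact subsets of positive finite dimension; see also \cite{RSW}, \cite{Wa2}.

Henderson's space contains no arcs, so it says nothing about the spaces of main interest in infinite-dimensional topology, the absolute (neighborhood) retracts. For them the question is an old one, cf.\ \cite{We}:
\begin{quote}
\emph{Does every infinite-dimensional compact absolute retract contain closed subsets of each finite dimension?}
\end{quote}
Absolute retracts without disks \cite{BB}, and infinite-dimensional ANR's with very few ANR subsets \cite{Si}, have long been known. These constructions exclude cells or ANR's, not arbitrary finite-dimensional compacta, and to our knowledge the question has remained open. We answer it in the negative.

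\begin{theorem}\label{main}
For every integer $q\ge2$ there is a compact absolute retract $X$ such that
\begin{enumerate}
\item each compact subset $A\subset X$ has either $\dim A\le q$ or $\dim A=\infty$;
\item each non-empty open subset of $X$ contains a topological $q$-cube and an infinite-dimensional compactum.
\end{enumerate}
\end{theorem}

\begin{corollary}
There is an infinite-dimensional compact absolute retract whose non-empty closed subsets have only the dimensions $0$, $1$, $2$ and $\infty$.
\end{corollary}

A compactum of finite dimension $n$ contains closed sets of all smaller dimensions \cite[1.5.1]{En}, and a non-degenerate absolute retract contains an arc. So the dimensions of the non-empty closed subsets of an infinite-dimensional compact absolute retract form either the set $\w\cup\{\infty\}$ or a set $\{0,\dots,q,\infty\}$ with $q\ge1$. The Hilbert cube realizes the first set, and Theorem~\ref{main} realizes all the others except $\{0,1,\infty\}$. We do not know whether this last set occurs.

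Theorem~\ref{main} shows that Cauty's condition can fail for an absolute retract that is infinite-dimensional at every point. The resulting systems of hyperspaces are as follows.

\begin{theorem}\label{hyper}
Let $X$ be as in Theorem~\ref{main}. Then $\dim_{\le n}(X)=\dim_{\le q}(X)$ for all finite $n\ge q$, and the system $\la 2^X,\dim_{\le n}(X)\ra_{n\le q}$ is homeomorphic to $\la Q^\IQ,Q^{\IQ_{\le n}}\times s^{\IQ_{>n}}\ra_{n\le q}$. In particular, the finite-dimensional compacta form a subspace of $2^X$ homeomorphic to $\ell_2$, and the infinite-dimensional compacta form a $\sigma$-compact subspace.
\end{theorem}

Here $\IQ_{\le n}$ and $\IQ_{>n}$ are the sets of rationals $\le n$ and $>n$. To derive Theorem~\ref{hyper}, apply \cite[Theorem 1]{BM} to covering dimension and $\Gamma=\{0,\dots,q\}$. It yields the required homeomorphism provided $X$ is a non-degenerate Peano continuum, the sets $\dim_{\le n}(X)$ are $G_\delta$, and each non-empty open set contains compacta of dimensions $1,\dots,q$ and a compactum of dimension $>q$. The second condition always holds, and the others follow from Theorem~\ref{main}. By contrast, the infinite-dimensional compacta in $Q$ form a copy of $(Q\setminus s)^\w$, see \cite{DMM}.

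The main ingredient of Theorem~\ref{main} is Theorem~\ref{fat}. It provides a map on $K\times[-1,1]^q$, for any polyhedron $K$, which moves the $K$-coordinate very little and yet gives a large image to \emph{every} closed set lying essentially over $[-1,1]^q$. In Section~\ref{s4} we use such maps to reglue a cube along a dense family of spheres, and do the same inside all the pieces glued in. In Section~\ref{s5} we show that a $(q+1)$-dimensional compactum would have to cross one of these spheres essentially, and hence have dimension $>q+1$.

Several ingredients have classical origins. Gluing by space-filling maps is the source of Borsuk's ``singularity of Peano'' \cite{Bo}. Reserving a separate level for each potential partition is an idea of \cite{RSW}. Lemma~\ref{arcs} is a weak form of the existence of monotone dimension-raising maps on manifolds \cite{Wa1}, and the cancellation in Lemma~\ref{push} follows the proof of Hopf's degree theorem.

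\section{Expansions of polyhedra}\label{s2}

All polyhedra are compact, all maps are continuous, and $H^*$ is \v Cech cohomology with integer coefficients. We put $I=[-1,1]$, fix $q\ge 2$, and let $N=q+2$.

We use three standard facts on ANR's, see \cite{Bo}, \cite{Ha}, \cite{vM}. Gluing a compact ANR to a compact ANR by a map defined on a closed ANR subset gives an ANR. A homotopy into an ANR limited by an open cover extends from a closed subset, with a prescribed initial map, to a homotopy limited by the same cover. A compactum is an ANR if for every $\e>0$ its identity is $\e$-homotopic to a map factoring through an ANR (Hanner's criterion).

Let $S^n=I^n/\partial I^n$, with base point $*$. A map $t$ into $S^n$ is \emph{inessential on} a compact subset $B$ of its domain if it induces the zero homomorphism
$$H^n(S^n,*)\to H^n(B,B\cap t^{-1}(*)).$$
Maps into $I^n$ are regarded as maps into $S^n$. By continuity of \v Cech cohomology, a map inessential on $B$ is inessential on a closed neighborhood of $B$. Since $H^n(K\times I^n,K\times\partial I^n)\cong H^0(K)$ for a polyhedron $K$, we also have:

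\begin{itemize}
\item[$(*)$] Let $t':K\times I^n\to S^n$ send $K\times\partial I^n$ to $*$ and have degree one on $\{v\}\times I^n$ for each vertex $v$. If $t'$ is inessential on $B$, then so is the projection $K\times I^n\to I^n$.
\end{itemize}

A \emph{thickening} of a polyhedron $P$ is a compact ANR $Y\supset P$ with a retraction $\pi:Y\to P$ and a strong deformation retraction from $\id_Y$ to $\pi$ along whose tracks $\pi$ is constant.

\begin{lemma}\label{ext}
For every polyhedron $P$ and $\e>0$ there is $\delta>0$ with the following property. Let $Y$ be a thickening of $P$, let $T_0\subset T$ be compacta, and let $w:T\to P$ and $g_0:T_0\to Y$ satisfy $d(\pi g_0,w|T_0)<\delta$. Then $g_0$ extends to a map $g:T\to Y$ with $d(\pi g,w)<\e$.
\end{lemma}

\begin{proof}
For small $\delta$, the homotopy $w|T_0\simeq\pi g_0\simeq g_0$ can be chosen so that its tracks have $\pi$-images of diameter $<\e$. Extend it with this control.
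\end{proof}

\begin{definition}
An \emph{expansion} of a polyhedron $K$ is a compact set $Y$ with $K\times\{0\}\subset Y\subset K\times Q$, defined by induction on its height. We identify $K$ with $K\times\{0\}$.

The expansion of height $1$ is $P=K\times I^N$. Given subpolyhedra $K_j\subset P$, $j\in\w$, and expansions $Y_j\subset K_j\times Q$ of height $\le h$, the union
$$Y=P\cup\bigcup_{j\in\w}Y_j\subset P\times Q^\w,$$
where $Y_j$ uses only the $j$-th factor of $Q^\w$, is an expansion of height $\le h+1$.

The \emph{blocks} of $Y$ are $P$ (of generation $0$) and the blocks of the $Y_j$ (with generation increased by one). Each block has the form $K'\times I^N$. A closed set $R\subset Y$ is \emph{thin} if, for every block, the projection $K'\times I^N\to I^N$ is inessential on $R\cap(K'\times I^N)$.
\end{definition}

The diameters of the fibers of $Y_j\to K_j$ tend to zero. By induction on the height, $Y$ is a thickening of $K$, with $\pi$ the projection. Indeed, deforming the $Y_j$ with $j>n$ onto $K_j$ is a small deformation of $Y$ onto the ANR $P\cup Y_0\cup\dots\cup Y_n$, so Hanner's criterion applies. Deforming all $Y_j$ and then contracting $I^N$ gives the required deformation onto $K$. Also, each $P\cup Y_j$ is a thickening of $P$.

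Let $K$ be triangulated. For a simplex $\lambda$ of $K$ put $P_\lambda=\lambda\times I^N$, and fix a triangulation of $P=K\times I^N$ in which these sets and $K\times\partial I^N$ are subcomplexes. A \emph{barrier} is an augmentation-preserving chain map $\zeta$ from the simplicial chains of $K$ to those of an iterated barycentric subdivision of $P$, such that $\zeta(\lambda)$ lies in $P_\lambda$ for every $\lambda$. Its \emph{support} $|\zeta|$ is the union of the closed simplices occurring in the chains $\zeta(\lambda)$. There are only countably many barriers.

\begin{lemma}\label{barrier}
If the projection $u:P\to I^N$ is inessential on a closed set $R\subset P$, then $R$ misses the support of some barrier.
\end{lemma}

\begin{proof}
In a fine enough subdivision, $u$ is inessential on a subcomplex $M$ containing all simplices that meet $R$. So the class of $u$ in $H^N(P,K\times\partial I^N)$ is represented by a simplicial cocycle $a$ vanishing on $M\cup(K\times\partial I^N)$. Put $\zeta(\lambda)=\pm\, a\frown[\lambda\times I^N]$. With suitable signs this is a chain map, because $a$ vanishes on $K\times\partial I^N$. It preserves the augmentation, because $\la a,[v\times I^N]\ra=1$ for each vertex $v$. A simplex contributing to the cap product is not in $M$, so it misses $R$.
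\end{proof}

\begin{lemma}\label{arcs}
Let $\Delta$ be a PL cell of dimension $\ge3$ and $C$ a compact convex polyhedron. Every map $\partial\Delta\to C$ extends to a map $w:\Delta\to C$ with the following property: for each connected open set $O\subset C$, any two points of $\partial\Delta\cap w^{-1}(O)$ lie in one component of $w^{-1}(O)$.
\end{lemma}

\begin{proof}
Denote the given map by $w_0$. Take a countable dense subset of $\partial\Delta$ and, for each pair $x,x'$ of its points, a countable dense set of paths in $C$ from $w_0(x)$ to $w_0(x')$. Let $T$ be the topological sum of the parameter intervals of all these paths. The paths define a map $\gamma:T\to C$. Let $a:T\to\Delta$ run from $x$ to $x'$ on the corresponding intervals.

By Marde\v si\'c's factorization theorem \cite{En}, applied to $\beta T$, the map $(\gamma,a)$ factors through a metrizable compactum $E$ with $\dim E\le1$. We keep the names $\gamma,a$ for the induced maps on $E$. Let $E_0\subset E$ be the closure of the image of the set of endpoints. On $E_0$ we have $a(E_0)\subset\partial\Delta$ and $\gamma=w_0a$.

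Since $\dim\Delta\ge3$, general position and the Baire theorem give an extension $e:E\to\Delta$ of $a|E_0$ which maps $E\setminus E_0$ injectively into the interior of $\Delta$. The conditions $we=\gamma$ and $w|\partial\Delta=w_0$ define a map on $e(E)\cup\partial\Delta$. Extend it over $\Delta$. Each of the chosen paths now lifts to a path in $\Delta$ from $x$ to $x'$, and the assertion follows by density.
\end{proof}

Points as in the lemma can be joined in $w^{-1}(O)$ by a PL arc whose interior lies in the interior of $\Delta$. Finitely many such arcs with distinct endpoints can be made disjoint.

\section{Maps that enlarge all essential sets}\label{s3}

\begin{theorem}\label{fat}
For every polyhedron $K$ and $\e>0$ there are an expansion $Y$ of $K$ and a map $g:K\times I^q\to Y$ such that
\begin{enumerate}
\item $d(\pi g(x,t),x)<\e$ for all $(x,t)\in K\times I^q$;
\item for every thin set $R\subset Y$, the projection $K\times I^q\to I^q$ is inessential on $g^{-1}(R)$.
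\end{enumerate}
\end{theorem}

The proof is by induction on $m=\dim K$. Triangulate $K$ with mesh $<\e/2$ and put $P=K\times I^N$. For $m\ge2$ we fix a map $w:K\times I\to P$ such that
\begin{itemize}
\item[(w1)] $w(\lambda\times I)\subset P_\lambda$ for every simplex $\lambda$;
\item[(w2)] $w(\lambda\times\{0\})=P_\lambda$ whenever $\dim\lambda\ge1$;
\item[(w3)] for every $m$-simplex $\sigma$, the map $w:\sigma\times[0,1]\to P_\sigma$ has the property of Lemma~\ref{arcs}.
\end{itemize}
It is constructed skeleton by skeleton, using the convexity of $P_\lambda$ and space-filling maps for (w2).

The inductive step rests on the next lemma. It says that on a suitable partition of $K\times I$, the map $w$ is almost $(m-1)$-dimensional away from any given barrier. It is important that the same $w$ serves for all barriers and all $\delta$.

\begin{lemma}\label{push}
Let $m\ge2$. For every barrier $\zeta$ and $\delta>0$ there are an $(m-1)$-dimensional subpolyhedron $K'\subset P$, a closed set $C\subset K\times I$, and maps $\varphi:C\to K'$ and $\psi:K\times I\to I$ such that
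\begin{enumerate}
\item $d(\varphi,w|C)<\delta$ and $\psi(x,\pm1)=\pm1$ for all $x\in K$;
\item if $|\psi(z)|<1$ and $z\notin C$, then $\dist(w(z),|\zeta|)<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an iterated barycentric subdivision $\mathcal T_0$ of $P$ whose closed vertex stars have diameter $<\delta$. Take a further one, $\mathcal T$, in which $\zeta$ is defined, with mesh $\mu<\delta/6$ so small that every ball of radius $4\mu$ in $P$ lies in one of these stars. Let $K'$ be the $(m-1)$-skeleton of $\mathcal T$.

Identify $K$ with $K\times\{0\}\subset K\times I$. Subdivide $K$ into \emph{small} simplices, with $w$-images of diameter $<\mu$, so that $w|K$ has a simplicial approximation $w_1$ with values in $\mathcal T$. Subdivision followed by $w_1$ gives an augmentation-preserving chain map $\alpha$ on the chains of $K$. Both $\alpha$ and $\zeta$ are carried by the acyclic complexes $P_\lambda$. Hence
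$$\alpha-\zeta=\partial D+D\partial$$
for a chain homotopy $D$ with $D(\lambda)$ in $P_\lambda$.
\smallskip

\emph{Distributing the chain homotopy.} Let $\tau$ be an $(m-1)$-simplex of $K$. Write $D(\tau)$ as a sum of oriented simplices. By (w2), each summand meets $w_1(r)$ for some small $(m-1)$-simplex $r\subset\tau$; assign it to one such $r$. Orient $r$ as $\tau$, and let $d(r)$ be the sum of the simplices assigned to $r$. Put $d(r)=0$ for all other small $(m-1)$-simplices.

In the same way, for each $m$-simplex $\sigma$ of $K$ write $D(\sigma)=\sum_{s\subset\sigma}d'(s)$. Here $s$ runs over the small $m$-simplices, oriented as $\sigma$, and all simplices of $d'(s)$ meet $w_1(s)$. Define the $m$-chain
$$E(s)=w_1(s)-d(\partial s)-\partial d'(s).$$
It lies in $P_\sigma$, within $3\mu$ of any point of $w(s)$, and
\begin{equation}\label{sum}
\sum_{s\subset\sigma}E(s)=\alpha(\sigma)-D(\partial\sigma)-\partial D(\sigma)=\zeta(\sigma).
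\end{equation}

Define $\varphi$ on the small simplices of dimension $<m$ as $w_1$, with the following change. For each summand $e$ of $d(r)$, add to $w_1|r$, relative to $\partial r$, the sphere $-\partial e$, joined to it by a path in $w_1(r)$. Then $\varphi|\partial s$ is a map into $K'$ representing the cycle $\partial E(s)$.
\smallskip

\emph{Building the partition.} Write each $E(s)$ as a sum of oriented $m$-simplices $e$, and choose distinct points in the interior of $s$, one for each summand. Call such a point \emph{good} if $e\subset|\zeta|$, and \emph{bad} otherwise. By \eqref{sum}, the bad points in $\sigma$ can be split into pairs whose members correspond to $e$ and $-e$ for some $e$.

The $w$-images of the two points of a pair lie in the convex set $O$ of points of $P_\sigma$ at distance $<5\mu$ from a fixed vertex of $e$. By (w3), we can join the points of each pair by an arc in $w^{-1}(O)$ running through the interior of $\sigma\times[0,1]$, and make all these arcs disjoint. Thicken the arcs to disjoint thin solid tubes, still in the respective sets $w^{-1}(O)$. Their feet are small $m$-balls around the bad points. Choose small $m$-balls around the good points too.

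Let $s_0$ be $s$ with the interiors of all these balls removed. Let $\varphi$ map the boundary of the ball corresponding to $e$ onto $\partial e$ with degree one. Now $\varphi$ maps $\partial s_0$ into the $(m-1)$-skeleton of a star of $\mathcal T_0$ containing $w(s)$. This skeleton is $(m-2)$-connected, and the total homology class of $\varphi|\partial s_0$ in it is zero.

If $m\ge3$, the Hurewicz theorem lets us extend $\varphi$ over $s_0$ with values in that skeleton. If $m=2$, the same can be done after adding finitely many handles to $s_0$. We realize them by tiny additional solid tubes just above $s_0$.

On the lateral surface of a tube joining a pair of bad points, extend $\varphi$ with values in $\partial e$. This is possible because the two ends correspond to opposite orientations of $e$.

Let $\Sigma$ be the frontier in $K\times I$ of the union of $K\times[-1,0]$ and all the solid tubes. It is a partition between $K\times\{-1\}$ and $K\times\{1\}$. The map $\varphi$ is defined on $\Sigma$ minus the open balls around the good points, and is $\delta$-close to $w$ there. The $w$-images of those balls are within $4\mu$ of $|\zeta|$.

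Extend $\varphi$, still $\delta$-close to $w$, over a closed neighborhood $C$ of its domain. The open set $V=\operatorname{int}C\cup\{z:\dist(w(z),|\zeta|)<\delta\}$ contains $\Sigma$. So there is a map $\psi$ with $\psi(x,\pm1)=\pm1$ and $|\psi|=1$ outside $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fat}]
\emph{The case $m\le1$.} Put $Y=P$. Define $w:K\times I^2\to P$ as follows. For each vertex $v$, map $\{v\}\times I^2$ onto $P_v$. For each edge $\tau$, extend to a map $\partial(\tau\times I^2)\to P_\tau$, and then over $\tau\times I^2$ by Lemma~\ref{arcs}. Let $g(x,t)=w(x,t_1,t_2)$. Condition (1) is clear.

Let $R$ be thin, and let $\zeta$ be a barrier whose support misses $R$. Write $\zeta(v)$ as a sum of signed points. Choose for them distinct signed points in the interior of $\{v\}\times I^2$, whose $w$-images lie in the corresponding components of $P_v\setminus R$.

For an edge $\tau=[v,v']$, the cycle $\zeta(v')-\zeta(v)$ bounds in $P_\tau\setminus R$, so it has total weight zero in each component of that set. Therefore the chosen points on the two end squares can be joined in pairs, compatibly with their signs, by disjoint arcs in $(\tau\times I^2)\setminus w^{-1}(R)$.

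Frame these arcs compatibly with their ends, and collapse the complement of thin tubes around them. We obtain a map $K\times I^2\to S^2$ which sends $K\times\partial I^2$ and $w^{-1}(R)$ to $*$ and has degree one on each $\{v\}\times I^2$. Its smash product with $I^{q-2}\to S^{q-2}$, together with $(*)$, gives (2).
\smallskip

\emph{The case $m\ge2$.} Write $K\times I^q=(K\times I)\times I^{q-1}$, and regard $w$ as a map on this space that ignores the last factor. Let $(\zeta_j)_{j\in\w}$ list each barrier infinitely often. Put $\e_j=2^{-j-1}\e$, and choose $\delta_j\le\e_j$ such that $2\delta_j$ serves for $P$ and $\e_j$ in Lemma~\ref{ext}.

Lemma~\ref{push} for $\zeta_j$ and $\delta_j$ gives $K_j,C_j,\varphi_j,\psi_j$. The inductive hypothesis for $K_j$ and $\delta_j$ gives an expansion $Y_j$ of $K_j$ and a map $g_j:K_j\times I^q\to Y_j$. Let $Y=P\cup\bigcup_jY_j$.

In the interior of $I^{q-1}$ choose disjoint cubes $\Delta_j^+$ converging to a point outside all of them. Let $\Delta_j$ be a cube in the interior of $\Delta_j^+$, and $a_j:\Delta_j\to I^{q-1}$ an orientation-preserving affine homeomorphism. Put $g=w$ outside the interiors of the sets $(K\times I)\times\Delta_j^+$, and
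$$g(z,t)=g_j\big(\varphi_j(z),(\psi_j(z),a_j(t))\big)\quad\text{for }(z,t)\in C_j\times\Delta_j.$$
By Lemma~\ref{ext}, $g$ extends over $(K\times I)\times\Delta_j^+$ to a map into $P\cup Y_j$ whose projection to $P$ is $\e_j$-close to $w$. Since $\e_j\to0$ and the fibers of $Y_j\to K_j$ shrink, $g$ is continuous. It satisfies (1).

Let $R\subset Y$ be thin and $B=g^{-1}(R)$. By Lemma~\ref{barrier} there is a barrier $\zeta$ with $|\zeta|\cap R=\emptyset$. As $R$ is closed, we can choose $j$ with $\zeta_j=\zeta$ so large that $R$ contains no point of $P\cup Y_j$ whose projection to $P$ is within $2\e_j$ of $|\zeta|$.

Let $t':K\times I^q\to S^q$ be $(\psi_j,a_j)$ on $(K\times I)\times\Delta_j$ and $*$ elsewhere. It has degree one on each $\{v\}\times I^q$. By Lemma~\ref{push}(2) and the choice of $j$, every point of $B$ with $t'\ne*$ lies in $B'=B\cap(C_j\times\Delta_j)$.

The map $(\varphi_j,(\psi_j,a_j))$ sends $B'$ into $g_j^{-1}(R\cap Y_j)$, and $R\cap Y_j$ is thin in $Y_j$. So $t'$ is inessential on $B'$ by the inductive hypothesis, and on $B$ by excision. Now $(*)$ gives (2).
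\end{proof}

We shall use Theorem~\ref{fat} in the following form. Identify the closed upper hemisphere of the unit sphere in $\IR^{q+1}$ with $I^q$, and let $\vartheta$ be the map of that sphere onto $I^q/\partial I^q$ which collapses the closed lower hemisphere. For a map $f$ into $\IR^{q+1}$, define $\hat f=\vartheta(f/|f|)$ on the set $\{|f|\ge\frac12\}$.

\begin{corollary}\label{wall}
For every polyhedron $J$, map $f:J\to\IR^{q+1}$ and $\delta>0$, there are an expansion $Y$ of $J$ and a map $g:J\to Y$ with $d(\pi g,\id)<\delta$ such that $\hat f$ is inessential on every closed set $B\subset\{|f|\ge\frac12\}$ whose image $g(B)$ lies in a thin set.
\end{corollary}

\begin{proof}
Let $V$ be the set where $|f|\ge\frac12$ and $f/|f|$ lies in the closed upper hemisphere. Compose $(\id,f/|f|):V\to J\times I^q$ with the map of Theorem~\ref{fat} for a small $\e$, and extend the composition over $J$ by Lemma~\ref{ext}. Then $\hat f$ is inessential on $B\cap V$, and hence on $B$ by excision.
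\end{proof}

\section{Construction of the absolute retract}\label{s4}

First we check that regluing along a polyhedron changes an absolute retract very little.

\begin{lemma}\label{glue}
Let $M\subset\ell_2$ be a compact AR, $J\subset M$ a polyhedron and $\eta>0$. There is $\delta>0$ such that, for every thickening $Y$ of $J$ and every map $g:J\to Y$ with $d(\pi g,\id)<\delta$, the space $M'=M\cup_gY$ is an AR. Moreover, it embeds in $\ell_2$ so that
\begin{enumerate}
\item the natural map $h:M\to M'$ moves points by less than $\eta$;
\item some map $r:M'\to M$ with $r(Y)\subset J$ moves points by less than $\eta$;
\item $hr$ is $\eta$-homotopic to the identity of $M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Below, ``small'' means as small as we wish, provided $\delta$ is small. There is a homotopy $G:J\times[0,1]\to Y$ from the inclusion to $g$ whose tracks have small $\pi$-images. Let $W=(M\times[0,1])\cup_GY$. It contains $M=M\times\{0\}$ and $M'=(M\times\{1\})\cup_gY$.

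Since $(M,J)$ is a pair of compact ANR's, for $i=0,1$ there is a strong deformation retraction of $M\times[0,1]$ onto $M\times\{i\}\cup J\times[0,1]$ whose tracks have small projections to $M$. For $i=0$, follow it by the deformation of $Y$ onto $J$. This deforms $W$ to a retraction $r:W\to M$ such that $r|Y=\pi$, the point $r(x,t)$ is close to $x$, and the tracks have small $r$-images. For $i=1$ we get a retraction $W\to M'$ that changes the value of $r$ only a little.

In $W$, the inclusion of $M'$ is homotopic to $r|M'$, and $r|M'$ is homotopic to $hr|M'$ along vertical segments. Retracting into $M'$ gives a homotopy $\id\simeq hr$ whose tracks have small $r$-images. In particular, the ANR $M'$ is contractible. Now take an embedding $M'\to\ell_2$ close to $r|M'$.
\end{proof}

We construct compact AR's $X_l\subset\ell_2$, maps $h_l:X_l\to X_{l+1}$ and numbers $\eta_l>0$, for $l\in\w$. Each $X_l$ is partitioned into countably many \emph{cells} of two kinds.
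\begin{itemize}
\item A \emph{ball} $c$ has a map $\chi:I^n\to X_l$ that sends the interior of $I^n$ homeomorphically onto $c$ and the boundary outside $c$. Balls of dimension $n\le q$ are called \emph{permanent}.
\item A \emph{wall} $J$ is a copy of some $\partial I^n$, equipped with a map $f:J\to\IR^{q+1}$.
\end{itemize}
The cells are well ordered so that the union of every final segment is closed. For a cell $c$, let $Z_c$ be the union of the cells $\ge c$, and let $F_c=Z_c\setminus c$. Both sets are closed.

We start with a $(q+1)$-simplex $X_0$, whose open faces are ordered by decreasing dimension. At step $l$ we first choose $\eta_l$, as explained below. Then we replace one non-permanent cell by a well-ordered family of \emph{children}, which take its place in the ordering. All new balls are made to have diameter $<2^{-l}$ in $X_{l+1}$. There are two operations.
\smallskip

\emph{A. Subdividing a ball $c$ of dimension $n>q$.} Here $X_{l+1}=X_l$ and $h_l=\id$. Choose radii $0<\rho_0<\rho_1<\dots\to1$ and a dense sequence $(f_i)$ in $C(\partial I^n,\IR^{q+1})$. The spheres $J_i=\chi(\rho_i\,\partial I^n)$, identified with $\partial I^n$ by scaling and equipped with $f_i$, become walls.

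For $i\ge1$ choose radii $\rho_{ij}\in(\rho_{i-1},\rho_i)$ increasing to $\rho_i$. Triangulate the complement of the spheres $\rho_i\,\partial I^n$ in the interior of $I^n$ locally finitely, so that the simplices form a null sequence and the spheres $\rho_{ij}\,\partial I^n$ are subcomplexes. We identify these simplices with their images under $\chi$. The open simplices become balls. They come first in the ordering, by decreasing dimension, and are followed by the walls. We put
$$\Sigma_{ij}=\chi(\rho_{ij}\,\partial I^n),\qquad \In_{ij}=\chi(\rho_{ij}I^n),\qquad \Out_{ij}=(Z_c\setminus\In_{ij})\cup\Sigma_{ij}.$$

\emph{B. Regluing a wall $(J,f)$.} Take $\delta$ from Lemma~\ref{glue} for $\eta=\eta_l/2$, and then $Y$ and $g$ from Corollary~\ref{wall}. Put $X_{l+1}=X_l\cup_gY$, with the embedding and the maps $h_l,r_l$ of Lemma~\ref{glue}. The other cells are carried over by $h_l$.

Triangulate each block $K'\times I^N$ of $Y$ finely, so that its base $K'\times\{0\}$ and its \emph{faces} $K'\times\{u\in I^N:u_a=\pm1\}$ are subcomplexes. The children of $J$ are the open simplices of the block of generation $0$, and the open simplices of the other blocks that are not in their bases. Order them by decreasing generation and, within a generation, by decreasing dimension. Both numbers are bounded, so this can be made a well-ordering, and its final segments have closed unions.
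\smallskip

Call a closed set $S\subset X_k$ \emph{admissible} if it is a union of cells or lies in a permanent ball. Put $S_k=S$. For $l\ge k$ let $S_{l+1}=h_l(S_l)$, with $Y$ added if step $l$ reglues a wall contained in $S_l$. A wall either lies in $S_l$ or misses it. Hence passing from $S$ to $S_l$ preserves finite unions, finite intersections, and intersections of decreasing sequences.

As the construction proceeds, we \emph{mark} the following countably many admissible sets:
\begin{itemize}
\item all sets $Z_c$ and $F_c$;
\item the closed simplices and the sets $\In_{ij}$, $\Out_{ij}$ of operations A;
\item the faces of the blocks of operations B;
\item the members of a countable base of compact neighborhoods in each permanent ball.
\end{itemize}
By the usual bookkeeping, we arrange that every non-permanent cell is eventually replaced, and that every finite family of marked sets is \emph{considered} at infinitely many steps, with at most one family at each step.

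Write $O_\eta(S)$ for the closed $\eta$-neighborhood of $S$ in $\ell_2$, and put $\eta_{-1}=1$. Fix a retraction $\nu_l:\ell_2\to X_l$. We choose $\eta_l\le\eta_{l-1}/2$ so small that
\begin{itemize}
\item[(a)] $\nu_l$ moves the points of $O_{2\eta_l}(X_l)$ by less than $\eta_{l-1}$;
\item[(b)] if the family $\mathcal S$ is considered at step $l$, then
$$\textstyle\bigcap_{S\in\mathcal S}O_{\eta_l}(S_l)\subset O_{2^{-l}}\big(\bigcap_{S\in\mathcal S}S_l\big).$$
\end{itemize}
Condition (b) can be met by compactness.

For a non-empty admissible set $S$, the sets $S_l$ converge in the Hausdorff metric to a compactum $S^*$, at distance $\le\eta_l$ from $S_l$. We put $\emptyset^*=\emptyset$ and define
$$X=(X_0)^*=\lim_{l\to\infty}X_l.$$
The compositions $h_{l-1}\cdots h_k$ converge uniformly to a map $H_k:X_k\to X$. It moves points by at most $\eta_k$, and $H_k=H_{k+1}h_k$.

\begin{lemma}\label{AR}
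The compactum $X$ is an absolute retract.
\end{lemma}

\begin{proof}
Put $p_l=\nu_l|X$ and $u_l=H_lp_l:X\to X$. For operations A, let $r_l=\id$. By (a), the point $r_lp_{l+1}(x)\in X_l$ is within $2\eta_l$ of $x\in X$. Applying $\nu_l$ to the segment between these points gives a homotopy $p_l\simeq r_lp_{l+1}$ in $X_l$. Together with Lemma~\ref{glue}(3), it yields
$$u_l\simeq H_{l+1}h_lr_lp_{l+1}\simeq H_{l+1}p_{l+1}=u_{l+1},$$
and the track of $x$ stays within $10\eta_{l-1}$ of $x$. Concatenating these homotopies, we join $u_l$ to $\id_X$ by a homotopy whose size tends to zero as $l\to\infty$. Since $u_l$ factors through the AR $X_l$, the space $X$ is contractible, and it is an ANR by Hanner's criterion.
\end{proof}

\begin{lemma}\label{limit}
The limit sets have the following properties.
\begin{enumerate}
\item $H_k(S)\subset S^*$ for admissible $S\subset X_k$. The operation $S\mapsto S^*$ preserves finite unions and intersections of decreasing sequences.
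\item It also preserves finite intersections of marked sets.
\item If $c$ is a ball of $X_k$, then $Z_c^*\setminus F_c^*\subset O_{\eta_k}(c)$. If $c$ is permanent, then $Z_c^*\setminus F_c^*\subset H_k(c)$ and $H_k|c$ is injective.
\item For the closed simplices $s$ of a fixed operation A, the sets $s^*$ form a null sequence.
\item For each finite complex $\Sigma$ of these simplices, there is a map $\theta:\Sigma^*\to\Sigma$ with $\theta(s^*)\subset s$ for all its simplices $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only decreasing sequences $(S^j)$ need comment. For every $l$,
$$\textstyle\bigcap_j(S^j)^*\subset\bigcap_jO_{\eta_l}(S^j_l)=O_{\eta_l}\big((\bigcap_jS^j)_l\big),$$
and we let $l\to\infty$.

(2) This follows from (b).

(3) The set $(Z_c)_{l+1}\setminus(F_c)_{l+1}$ lies in the $\eta_l/2$-neighborhood of $(Z_c)_l\setminus(F_c)_l$, which gives the first claim. If $c$ is permanent, then $Z_c^*=F_c^*\cup H_k(\overline c)$ and $\overline c\setminus c\subset F_c$. Injectivity follows from (2), applied to disjoint marked subsets of $c$.

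(4) Suppose the operation takes place at step $k$, and let $l>k$. Only finitely many walls are reglued before step $l$. So $s_l=h_{l-1}\cdots h_k(s)$ for all but finitely many $s$, and these sets form a null sequence. Finally, $\diam s^*\le\diam s_l+2\eta_l$.

(5) By (2), $s^*\cap s'^*=(s\cap s')^*$. So $\theta$ can be defined by induction on the dimension of the simplices, using Tietze's theorem.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s5}

By Lemma~\ref{AR}, $X$ is a compact absolute retract. It remains to verify (1) and (2).
\smallskip

\emph{Proof of} (1). By \cite[1.5.1]{En}, it suffices to show that $X$ contains no compactum $A$ of dimension $q+1$. Suppose that it does. By Alexandroff's theorem there are a closed set $A_0\subset A$ and a non-zero class $x\in H^{q+1}(A,A_0)$. Using the continuity of \v Cech cohomology and Zorn's lemma, we may shrink $A$ and $A_0$ so that
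\begin{equation}\label{irr}
x\text{ restricts to zero on }(A',A'\cap A_0)\text{ for each closed }A'\subsetneq A.
\end{equation}

\emph{Step 1: a ball that splits $A$.} Say that a cell $c$ \emph{captures} $A$ if $A\subset Z_c^*$ and $A\not\subset F_c^*$. Some cell of $X_0$ captures $A$. If a non-permanent cell captures $A$, then so does one of its children. Indeed, by Lemma~\ref{limit}(1) there is a first child $c'$ with $A\not\subset F_{c'}^*$, and for this child $A\subset Z_{c'}^*$.

No permanent ball $c$ captures $A$. Otherwise, by \eqref{irr}, $x$ would come from $H^{q+1}(A,A_0\cup(A\cap F_c^*))$. This group is zero, because $\dim(A\setminus F_c^*)\le q$ by Lemma~\ref{limit}(3) and the countable sum theorem.

Consequently, $A$ is captured by non-permanent balls created at arbitrarily late steps. By Lemma~\ref{limit}(3), we can choose such a ball $c$ so that the closure $C$ of $Z_c^*\setminus F_c^*$ has diameter $<\diam A$. Then $A$ is the union of its proper closed subsets $A\cap F_c^*$ and $A\cap C$. Let $L$ be their intersection.

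By \eqref{irr} and the Mayer--Vietoris sequence, $x$ is the coboundary of a class in $H^q(L,L\cap A_0)$. Since $\dim L\le q+1$ and $K(\mathbb Z,q)$ has a model with $(q+1)$-skeleton $S^q$, this class is induced by a map $f$ of $L$ into the unit sphere of $\IR^{q+1}$ that sends $L\cap A_0$ to the south pole. Extend $f$ to a map $f:X\to\IR^{q+1}$ which sends $A_0$ to the south pole and has $|f|=1$ on a closed neighborhood $G$ of $L$.
\smallskip

\emph{Step 2: choosing a wall.} Suppose that $c$ is subdivided at step $k$. We use the notation of that operation A. For all sufficiently large $i$ and all $j$, the following two statements hold.
\begin{itemize}
\item[(i)] $A\cap C\cap\Out_{ij}^*\subset G$.
\item[(ii)] If $s$ is a simplex of $\Sigma_{ij}$, $y\in s^*$, $b\in\partial I^n$ and $\chi(\rho_{ij}b)\in s$, then $|f(y)-fH_k\chi(b)|<\frac1{10}$.
\end{itemize}
Statement (i) follows from Lemma~\ref{limit}(1), since the sets $\Out_{ij}$ decrease to $F_c$ as their radii tend to $1$. Statement (ii) follows from Lemma~\ref{limit}(4), the inclusion $H_k(s)\subset s^*$, and uniform continuity. Fix such an $i$ for which also
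$$|f_i-fH_k\chi|<\tfrac1{10}\quad\text{on }\partial I^n.$$

Put $L_j=A\cap\Sigma_{ij}^*$. By Lemma~\ref{limit}(1,2), $A$ is the union of $A\cap\Out_{ij}^*$ and $A\cap\In_{ij}^*$, these sets meet in $L_j$, and $\In_{ij}^*\subset C$. Both closed covers
$$(A\cap F_c^*,\ A\cap C)\quad\text{and}\quad(A\cap\Out_{ij}^*,\ A\cap\In_{ij}^*)$$
are contained termwise in the cover $(A\cap\Out_{ij}^*,\ A\cap C)$. By (i), $f$ maps the intersection of the two members of the last cover into the sphere. By naturality of the Mayer--Vietoris sequence, $x$ is therefore also the coboundary of the class induced by $f$ in $H^q(L_j,L_j\cap A_0)$. In particular, this class is non-zero.

Let $\theta_j:\Sigma_{ij}^*\to\Sigma_{ij}$ be given by Lemma~\ref{limit}(5), and write $\theta_j(y)=\chi(\rho_{ij}b_j(y))$ with $b_j(y)\in\partial I^n$. By (ii) and the choice of $f_i$, we have $|f-f_ib_j|<\frac15$ on $L_j$. Hence $\vartheta f$ and $\hat f_ib_j$ are homotopic as maps $(L_j,L_j\cap A_0)\to(S^q,*)$. It follows that $\hat f_i$ is not inessential on the compact set $B_j=b_j(L_j)$.

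Let $B\subset\partial I^n$ be the Hausdorff limit of a subsequence of $(B_j)$. Then $|f_i|\ge\frac45$ on $B$. Since inessentiality passes to a neighborhood,
\begin{equation}\label{ess}
\hat f_i\text{ is not inessential on }B.
\end{equation}

By Lemma~\ref{limit}(4), the distance between $y\in L_j\subset A$ and $H_k\theta_j(y)$ tends to zero uniformly as $j\to\infty$. As $\rho_{ij}\to\rho_i$, we get $H_k\chi(\rho_ib)\in A$ for every $b\in B$. Suppose that the wall $J_i$ is reglued at step $l$ by the map $g:J_i\to Y$. Under the identification $J_i=\partial I^n$, what we have proved says that
$$g(B)\subset R:=Y\cap H_{l+1}^{-1}(A).$$

\emph{Step 3: the set $R$ is thin.} Consider a block $K'\times I^N$ of $Y$. Its opposite faces are disjoint marked sets, so they have disjoint images under $H_{l+1}$ by Lemma~\ref{limit}(1,2). Hence there is a map $u':X\to I^N$ such that $u'H_{l+1}$ sends each face of the block into the corresponding face of $I^N$.

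The projection $u:K'\times I^N\to I^N$ is linearly homotopic to $u'H_{l+1}$ as a map of pairs $(K'\times I^N,K'\times\partial I^N)\to(I^N,\partial I^N)$. So the class of $u$ on $R\cap(K'\times I^N)$ comes from $H^N(A,A\cap u'^{-1}(\partial I^N))$. This group is zero, because $N=q+2>\dim A$.

Thus $R$ is thin. By Corollary~\ref{wall}, $\hat f_i$ is inessential on $B$, which contradicts \eqref{ess}. This proves (1).
\smallskip

\emph{Proof of} (2). The balls of dimension $>q$ have dense union in $X_0$, and both operations preserve this property. Each such ball is eventually subdivided into small simplices. Since $\eta_l\to0$, every non-empty open set $U\subset X$ contains $s^*$ for some closed simplex $s$ of dimension $n>q$ created by an operation A, say at step $k$.

The open $q$-faces of $s$ are permanent balls, so $U$ contains a $q$-cube by Lemma~\ref{limit}(3).

Finally, take $\theta:s^*\to s$ from Lemma~\ref{limit}(5). The map $\theta H_k:s\to s$ sends each face into itself, so it is homotopic to the identity of $(s,\partial s)$. Therefore $H^n(s^*,(\partial s)^*)\ne0$ and $\dim s^*\ge n>q$. By (1), the compactum $s^*\subset U$ is infinite-dimensional. \qed

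\end{document}
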